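\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Stability of Bose Gases Near Resonance: \\ The instabilities that precede a vanishing compressibility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stability boundary of a resonant Bose gas has been identified with the line on which its compressibility vanishes.
In this Letter, we show that the gas becomes unstable before it reaches this line.
At finite temperature the heat capacity and a sound mode fail first, and thermal atoms lower the critical density if their gap grows with the chemical potential.
Within the two-body theory with a running coupling constant, we then prove a lower bound on the growth rate of fluctuations on the line, valid for any repulsive local self-energy.
At the predicted critical point the bound is about half the chemical potential, an order of magnitude above the three-body loss rate.
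For a narrow resonance we obtain the bound with its optimal constant.
\end{abstract}

\maketitle

Feshbach resonances \cite{chin} have brought Bose gases with a large positive scattering length $a$ within experimental reach \cite{navon,makotyn}.
Such a gas occupies the upper branch of the resonance, above a shallow dimer, and is at best metastable.
Theories in which the two-body coupling runs with the many-body energy scale predict that this branch ends at a critical value of $na^3$, where $n$ is the density \cite{borzov,zhou}.

Jiang and Zhou \cite{jz} extended this picture to finite temperature.
They located the boundary by the sign change of the compressibility $\kappa=\partial n/\partial\mu$ and found that heating moves it to larger $na^3$.
As its signature they proposed the flat top that a vanishing $\kappa$ produces in a trapped cloud.
They also argued that the gas is long-lived up to the boundary, because three-body loss is still slow there.
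Static criteria have likewise been applied to the normal gas \cite{liho,leclair} and to atom-molecule ground states \cite{basu,wang}.

The upper branch, however, is a saddle point of the energy, so its stability is also a dynamical question.
Sahlberg and Gardiner \cite{sahlberg} found a band of unstable high momenta in a two-field model, where an atom and a dimer can be created at no cost in energy.
Similar instabilities are known in quadratic optical media \cite{trillo}.
These results concern particular couplings.
To our knowledge it has remained open whether a gas can have $\kappa=0$ and still decay slowly.

This leaves four questions.
1) Is $\kappa=0$ the thermodynamic stability boundary?
2) In which direction do thermal atoms move the boundary?
3) How fast do fluctuations grow when $\kappa$ vanishes?
4) What follows for the flat top?
We answer them in turn and prove the two growth-rate bounds at the end.
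We use units with $\hbar=k_B=m=1$.

The first question requires only thermodynamics.
Let the pressure $p(\mu,T)$ of the upper branch at fixed $a$ be smooth across the line $\kappa=0$, and let $s=\partial p/\partial T$.
Define
\begin{equation}
\sigma=\frac{\partial n}{\partial T}=\frac{\partial s}{\partial\mu},\qquad
\mathcal D=\kappa\frac{\partial s}{\partial T}-\sigma^2 .
\end{equation}
The heat capacity per volume at fixed density is $c_n=T\mathcal D/\kappa$.
In two-fluid hydrodynamics \cite{landau}, with superfluid and normal densities $n_s$ and $n_n$, the sound velocities obey
$u_1^2u_2^2=(n_s/n_n)Ts^2/(\kappa c_n)=(n_s/n_n)s^2/\mathcal D$.
Let $\mu_c(T)$ and $n_c(T)$ be the values on the line.
Since $dn_c/dT=\sigma+\kappa\,d\mu_c/dT$, we have there
\begin{equation}
\label{eq:maxwell}
\frac{dn_c}{dT}=\frac{\partial s}{\partial\mu},\qquad
\mathcal D=-\Big(\frac{dn_c}{dT}\Big)^2 .
\end{equation}
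Wherever the line has a nonzero slope, it is therefore preceded by a strip with $\kappa>0$, a negative heat capacity, and an imaginary sound velocity.
Thermodynamic stability ends at $\mathcal D=0$, where the compressibility still has the positive value $\kappa_*=\sigma^2/(\partial s/\partial T)$.

Equation~\eqref{eq:maxwell} also answers the second question.
The free-energy density of Ref.~\cite{jz} is
\begin{align}
F&=T\!\int\!\frac{d^3q}{(2\pi)^3}\ln\big(1-e^{-(q^2/2+\eta)/T}\big)+\tfrac12 g_2n_0^2,\\
\label{eq:g2}
\frac1{g_2}&=\frac{1}{4\pi a}-\frac{\sqrt{2\eta}}{4\pi}+\int\!\frac{d^3q}{(2\pi)^3}\frac{2f_q}{q^2+2\eta}.
\end{align}
Here $n_0$ is the condensate density, $\eta=\Sigma-\mu$ is the gap produced by the self-energy $\Sigma$, and $f_q$ is the Bose occupation at energy $q^2/2+\eta$.
Take any closure $\eta(n_0,\mu)$ and write $\Delta=g_2n_0$.
The pressure $p=\mu n_0-F$ is stationary in $n_0$.
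To first order in $e^{-\eta/T}$, its thermal part can thus be evaluated on the $T=0$ solution:
\begin{equation}
p_{\rm th}=\int\!\frac{d^3q}{(2\pi)^3}\Big(T+\frac{\Delta^2}{q^2+2\eta}\Big)e^{-(q^2/2+\eta)/T}.
\end{equation}
To the same order, the maximum of $n(\mu)$ shifts by $\partial p_{\rm th}/\partial\mu$.
Let $\eta'=d\eta/d\mu\neq0$ be the slope along the $T=0$ branch at the critical point.
As $T\to0$ the derivatives of the exponential dominate, and
\begin{equation}
\label{eq:shift}
n_c(T)-n_c(0)\simeq-\frac{\eta'}{T}\,p_{\rm th},\qquad
\kappa_*\simeq\frac{\eta'^2}{T^2}\,p_{\rm th}.
\end{equation}
Since $p_{\rm th}>0$, thermal atoms shrink the stable region whenever the gap increases with $\mu$.
This includes the standard choice $\eta=\mu$ \cite{mash}.
The opposite shift reported in Ref.~\cite{jz} requires, at low $T$, either a gap that does not increase with $\mu$ or an approximation that breaks the Maxwell relation.
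The closure is not specified there, so we cannot say which applies.

We now turn to question 3), which needs equations of motion.
We treat the thermal cloud as static, so that $f_q$ is fixed.
As a function of $E=-2\eta$, the right side of Eq.~\eqref{eq:g2} maps the upper half plane into itself.
On the negative axis it rises from $-\infty$ to a positive value.
Hence
\begin{equation}
g_2(\eta)=-\sum_{j\ge1}\frac{v_j^2}{E_j+2\eta},
\end{equation}
with real $v_j$, one dimer level $E_1<0$, and a continuum $E_j\ge0$.
We give each pair level a field $\phi_j$ and use the Hamiltonian density
\begin{align}
\label{eq:H}
\mathcal H={}&\tfrac12|\nabla\psi|^2+W(n_0,n_1)-\mu\rho
+\sum_j\Big[\tfrac14|\nabla\phi_j|^2\nonumber\\
&+E_j|\phi_j|^2+\frac{v_j}{\sqrt2}\big(\phi_j^*\psi^2+{\rm c.c.}\big)\Big],
\end{align}
where $n_0=|\psi|^2$, $n_1=2\sum_j|\phi_j|^2$, and $\rho=n_0+n_1$.
At $T=0$, $\rho=n$.
This dynamics conserves particle number and is Galilean invariant.
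The function $W$ contains the self-energies and may depend on $T$.
We denote its derivatives with respect to $n_0$ and $n_1$ by subscripts, so that $\Sigma=W_1$.

With $D_j=E_j+2\eta$, a uniform stationary state with real $\psi$ satisfies
\begin{equation}
\label{eq:static}
\phi_j=-\frac{v_jn_0}{\sqrt2D_j},\quad
\mu=\Delta+W_0,\quad
n_1=\frac{n_0^2}{2}\frac{\partial g_2}{\partial\eta}.
\end{equation}
Eliminating the $\phi_j$ at fixed $\eta$ gives back the energy $g_2n_0^2/2$.
The gradient of $W$ can be prescribed freely along a curve in the $(n_0,n_1)$ plane.
Thus Eq.~\eqref{eq:H} accommodates any closure for $\eta$ and $W_0$ along a branch.

Two energies control the dynamics.
The first is fixed by the running of the coupling,
\begin{equation}
\mathcal E=\frac{\Delta\rho}{n_1}=\Delta+\frac{2g_2}{\partial g_2/\partial\eta}.
\end{equation}
The second, $E_g$, is the bottom of the spectrum of ${\rm diag}(D_j)$ restricted to pair states orthogonal to $\phi$.
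At $T=0$, with $\xi=a\sqrt{2\eta}$, we have $\mathcal E=\Delta+2\xi(1-\xi)/a^2$ and
\begin{equation}
\label{eq:gap}
E_g=\begin{cases}
2\eta, & \tfrac12\le\xi<1,\\[2pt]
(1-\xi)(3\xi-1)/a^2, & 0<\xi\le\tfrac12 .
\end{cases}
\end{equation}
Let $\Gamma$ be the supremum of ${\rm Im}\,\omega$ over the normal modes at all wave numbers $k$.

Our main result is the following.
\emph{Consider a uniform state with $\Delta>0$ and $E_g>0$, whose self-energies are repulsive in the sense that $W_{00},W_{01},W_{11}\ge0$. If $\partial\rho/\partial\mu=0$, then}
\begin{equation}
\label{eq:main}
\Gamma\ge\min\Big\{\frac{\mathcal E}{6},\frac{E_g}{4}\Big\}.
\end{equation}
The bound includes the full two-body continuum and involves no expansion in $na^3$.
It is independent of the size of $W_{00}$, $W_{01}$, and $W_{11}$.
At $T>0$ it also holds at the zero of the isothermal compressibility, provided the free energy at fixed $n$ has only one non-positive direction, that of the dimer.
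Unstable frequencies depend continuously on the state, so the fast growth extends over a finite interval with $\kappa>0$.

For a narrow resonance there is a single pair level, $W$ holds the background interactions, and the mean-field treatment is controlled \cite{rwp}.
In this case $\mathcal E=\Delta+|D_1|$, and the result can be made sharp.
\emph{For a single pair level, $\Delta>0$, and arbitrary $W$, the condition $\partial\rho/\partial\mu=0$ implies}
\begin{equation}
\label{eq:narrow}
\Gamma\ge\frac{\sqrt5-1}{4}\,\mathcal E ,
\end{equation}
\emph{and the constant cannot be increased.}

To answer question 4), we evaluate Eq.~\eqref{eq:main} at $T=0$.
The simplified closure of Ref.~\cite{mash} amounts to $\eta=\mu$ and $W_0=g_2n_1$.
In three dimensions it gives $\mu=g_2n$, or $8\pi na^3=\xi^2(1-\xi)$, so $\kappa$ vanishes at $\xi=2/3$.
Both $W_0$ and $W_1$ increase there along $dn_1=-dn_0>0$, so the self-energies are repulsive whenever $W_{00}\ge0$.
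The ratio $r=n_1/n_0$ obeys $r(1+r)=1/2$, and $\mathcal E=\mu/r$.
We obtain
\begin{equation}
\Gamma\ge\frac{1+\sqrt3}{6}\,\mu\approx0.455\,\mu .
\end{equation}

We can also use the critical values quoted in Ref.~\cite{jz}, $an^{1/3}\approx0.174$ and $\mu\approx0.735\,T_F\approx0.169/a^2$, where $T_F\approx7.6\,n^{2/3}$.
For $\eta=\mu$, Eq.~\eqref{eq:static} gives $\xi\approx0.58$ and $\Delta\approx0.126/a^2$, and hence
\begin{equation}
\Gamma\ge\mu/2\approx0.37\,T_F .
\end{equation}
(The choice $\eta=\Delta$ gives $\xi\approx0.45$ and $\Gamma\ge0.27\,\mu$.)
The rate $\mu/2$ is about $15$ times the three-body rate $0.0246\,T_F$ estimated in Ref.~\cite{jz}.
It is about $28$ times the trap frequency $3\times10^{-3}/a^2$ used there.
In the local-density picture, fluctuations at the center therefore grow by many e-folds in the time the profile needs to adjust.
Slow three-body loss does not make the flat top quasistatic.

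The scope of these statements differs.
Equation~\eqref{eq:maxwell} is independent of any model.
Equations~\eqref{eq:main} and \eqref{eq:narrow} are exact for the linearized dynamics of Eq.~\eqref{eq:H}.
That model omits irreducible three-body correlations, as does Ref.~\cite{jz}.
It also takes the self-energies to be local and the Bose factors to be independent of time and pair momentum.
For a broad resonance, we thus establish the instability within the two-body theory, and not for the exact many-body problem.

We finally give the derivations.
We first keep finitely many pair levels and take the continuum limit afterwards.
Write $\delta\psi=X_0+iY_0$ and $\delta\phi_j=X_j/\sqrt2+i\sqrt2\,Y_j$, and set $\epsilon=k^2/2$.
Linearizing Eq.~\eqref{eq:H} gives $\dot X=RY$ and $\dot Y=-PX/4$, where
\begin{equation}
R=R_0+\epsilon,\quad P=P_0+\epsilon K,\quad K={\rm diag}(4,1,1,\dots).
\end{equation}
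The real symmetric matrices $R_0$ and $P_0$ are defined by
\begin{align}
Y^TR_0Y={}&-2\Delta Y_0^2+4\sqrt{n_0}\,Y_0\sum_jv_jY_j+2\sum_jD_jY_j^2,\nonumber\\
X^TP_0X={}&8\sqrt{n_0}\,X_0\sum_jv_jX_j+2\sum_jD_jX_j^2\nonumber\\
&+2\sum_{l,l'=0,1}W_{ll'}\,\delta n_l\,\delta n_{l'},
\end{align}
with $\delta n_0=2\sqrt{n_0}X_0$ and $\delta n_1=2\sqrt2\sum_j\phi_jX_j$.
The eigenvalues of $RP$ are $\lambda=4\omega^2$.

Introduce the vectors
\begin{align}
e&=\big(\sqrt{n_0},\sqrt2\,\phi\big)/\sqrt\rho,\qquad w=\big(\sqrt{n_0},2\sqrt2\,\phi\big),\nonumber\\
u&=\big(\sqrt{n_1},-\sqrt{2n_0/n_1}\,\phi\big)/\sqrt\rho .
\end{align}
The vectors $e$ and $u$ are orthonormal, and $w$ lies in their plane.
The orthogonal complement $\mathcal B$ of this plane consists of the pair states orthogonal to $\phi$.
Both forms $R_0$ and $P_0$ are at least $2E_g$ on $\mathcal B$.
Put $\Pi=1-ee^T$ and $b=\min\{2\mathcal E,3E_g\}$.
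Equation~\eqref{eq:static} gives $\sum_jv_j\phi_j=\Delta/\sqrt2$ and $\sum_jD_j\phi_j^2=-\Delta n_0/2$.
Three facts follow.

(i) We have $R_0e=0$ and $u^TR_0u=-2\mathcal E$.
By eigenvalue interlacing, $R_0$ has one eigenvalue $\le-b$ on $e^\perp$, and its other eigenvalues there are $\ge2E_g\ge2b/3$.

(ii) We have $P_0\ge0$ on $e^\perp$.
To see this, differentiate the stationary equations with respect to $\mu$, as in the Vakhitov--Kolokolov argument \cite{vk}.
The tangent $Z$ to the branch satisfies $P_0Z=4\sqrt\rho\,e$ and $\partial\rho/\partial\mu=2\sqrt\rho\,e^TZ$.
When this vanishes, $Z$ is a zero mode of $\Pi P_0\Pi$ on $e^\perp$.
The second eigenvalue of that matrix is at least $2E_g>0$, so zero is the lowest.
If the $f_q$ are allowed to relax, $\kappa=0$ gives in the same way a zero mode of the enlarged Hessian at fixed $n$.
Under the proviso stated after Eq.~\eqref{eq:main}, that Hessian is non-negative.
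Restricting it to fixed $f_q$ gives (ii) again.

(iii) We have $P_0\ge(2b/3)\Pi$ on the hyperplane spanned by $w$ and $\mathcal B$.
Indeed, $P_0w$ is orthogonal to $\mathcal B$, and $|\Pi w|^2=n_0n_1/\rho$.
Repulsive self-energies give $w^TP_0w\ge8\Delta n_0=8\mathcal E|\Pi w|^2$.

Equation~\eqref{eq:main} follows if we find $\epsilon>0$ with $|{\rm Im}\sqrt\lambda|\ge b/6$.
There are two cases.

Suppose first that $P\ge0$ at $\epsilon=2b/3$.
Since $K\ge1$, at $\epsilon=5b/6$ we have $P\ge b/6$, while $u^TRu\le-b/6$.
The matrix $RP$ is similar to $P^{1/2}RP^{1/2}$.
The trial vector $P^{-1/2}u$ shows that its lowest eigenvalue obeys
\begin{equation}
\label{eq:real}
\lambda\le\frac{u^TRu}{u^TP^{-1}u}\le-\frac{b^2}{36},
\end{equation}
as required.

Suppose instead that $P$ has a negative eigenvalue at $\epsilon=2b/3$, and consider $0<\epsilon\le b/3$.
Then $P$ has one eigenvalue below $-b/3$, and by (ii) its other eigenvalues are at least $\epsilon$.
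By (i),
\begin{equation}
R^{-1}=\frac{ee^T}{\epsilon}+S,\qquad S=\Pi S\Pi,\qquad\|S\|\le\frac{3}{2b}.
\end{equation}
We claim that $\|\Pi P^{-1}\Pi\|\le3/b$.
The bound from below follows from $P^{-1}\ge-3/b$.
Suppose that $\Pi P^{-1}\Pi$ had an eigenvalue $1/t$ with $0<t\le2b/3$ and eigenvector $y$.
Then $P-t\Pi$ would annihilate $P^{-1}y$.
It also has a negative direction, so it would be non-positive on a plane.
This plane meets the hyperplane of (iii), on which $P-t\Pi\ge\epsilon$, a contradiction.
Consequently every eigenvalue of $P^{-1}S$ has modulus at most $1/\Lambda$, where $\Lambda=2b^2/9$.

At fixed $\epsilon$, consider the problem
\begin{equation}
\label{eq:pencil}
(S+\tau ee^T)X=\nu PX
\end{equation}
with a real parameter $\tau$.
For $\tau=1/\epsilon$ it gives the normal modes, with $\lambda=1/\nu$.
For every $\tau$ it has a nonzero solution with $X^\dagger PX\le0$.
This is the finite-dimensional case of Pontryagin's theorem \cite{pontryagin}.
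If all eigenvectors had $X^\dagger PX>0$, we could split them off one at a time, since their $P$-orthogonal complements are invariant.
Then $P$ would be positive definite, which it is not.

Because $P\ge\epsilon$ on $e^\perp$, such a solution can be normalized to $e^TX=1$.
For two such solutions, $(\tau,\nu,X)$ and $(\tau',\nu',X')$, we have
\begin{align}
\label{eq:two}
\tau-\tau'&=(\nu-\nu'^*)\,X'^\dagger PX,\nonumber\\
2\,{\rm Re}\,X'^\dagger PX&\le-\epsilon|X-X'|^2 .
\end{align}
The first line follows from Eq.~\eqref{eq:pencil}.
The second follows by evaluating $P$ on $X-X'\in e^\perp$.
(A related monotonicity is used in the theory of free convolution \cite{biane}.)

For $\tau=\tau'$, Eq.~\eqref{eq:two} forces $\nu'=\nu^*$ or $X'=X$.
The normal mode with $X^\dagger PX\le0$ thus has a unique eigenvalue $\lambda(\epsilon)$ with ${\rm Im}\,\lambda\ge0$.
It is continuous in $\epsilon$, because a limit of such modes of unit length is again such a mode.
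For $\tau=1/\epsilon$ and $\tau'=0$, Eq.~\eqref{eq:two} gives ${\rm Re}\,\nu\le{\rm Re}\,\nu'\le1/\Lambda$.
Moreover, $e^TPX=\lambda/\epsilon$ and $(X-e)^\dagger P(X-e)\ge0$.
These yield, respectively,
\begin{equation}
\label{eq:disc}
{\rm Re}\,\lambda\le\frac{|\lambda|^2}{\Lambda},\qquad
{\rm Re}\,\lambda\le\frac{\epsilon}{2}\,e^TPe .
\end{equation}

At $\epsilon=b/3$ all eigenvalues of $R$ and $P$ have modulus at least $b/3$, so $|\lambda|\ge\Lambda/2$.
If $|\lambda|=\Lambda/2$ at some $\epsilon$, the first inequality in Eq.~\eqref{eq:disc} gives ${\rm Re}\,\lambda\le\Lambda/4$ there.
Otherwise $|\lambda|>\Lambda/2$ throughout, and the second inequality gives ${\rm Re}\,\lambda\le\Lambda/4$ for small $\epsilon$.
Either way, at some $\epsilon$,
\begin{equation}
\big({\rm Im}\sqrt\lambda\big)^2=\frac{|\lambda|-{\rm Re}\,\lambda}{2}\ge\frac\Lambda8=\frac{b^2}{36}.
\end{equation}
This proves Eq.~\eqref{eq:main} for finitely many levels.

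For the continuum, project the linearized equations onto an increasing sequence of finite-dimensional pair subspaces.
Choose them to contain $\phi$ and to be dense in the form domain of ${\rm diag}(D_j)$.
Facts (i)--(iii) survive with the same $b$.
In the variables $(\delta\psi,\delta\phi)$ and their conjugates, the mode operator is self-adjoint up to a fixed finite-rank term, so ${\rm Im}\,\omega$ is uniformly bounded.
The modes found above also have $\epsilon\le5b/6$ and ${\rm Re}\,\lambda\le\Lambda/4$.
A subsequence of $(\epsilon,\omega)$ therefore converges, with ${\rm Im}\,\omega\ge b/12$.
These frequencies are zeros of the perturbation determinant of the finite-rank term, which converges locally uniformly for ${\rm Im}\,\omega>0$.
The limit is thus a mode of the continuum problem.
It is an isolated zero of an analytic function, which also gives the continuity in the state used above.

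To obtain Eq.~\eqref{eq:gap}, note that an eigenvalue $z<2\eta$ of ${\rm diag}(D_j)$ restricted to $\mathcal B$ solves $\sum_j\phi_j^2/(D_j-z)=0$.
This sum is proportional to $[g_2(\eta-z/2)-g_2(\eta)+(z/2)\partial g_2/\partial\eta]/z^2$.
With $\zeta=a\sqrt{2\eta-z}$, the bracket equals
\begin{equation}
\frac{2\pi a\,(\xi-\zeta)^2(\zeta+2\xi-1)}{\xi(1-\xi)^2(1-\zeta)} .
\end{equation}
After division by $z^2$ the only root is $\zeta=1-2\xi$, which requires $\xi<1/2$.
Otherwise the spectrum starts at the threshold $2\eta$.

For a single level, put $B=2\mathcal E$, so that $R={\rm diag}(\epsilon,\epsilon-B)$ in the basis $(e,u)$.
The tangent $Z$ is now parallel to $u$, so $u^TP_0u=0$ and $\det P_0<0$.
Let $h>0$ be the value of $\epsilon$ at which $P$ becomes non-negative.
If $h<B$, the argument of Eq.~\eqref{eq:real} at $\epsilon=(B+h)/2$ gives $\Gamma\ge(B-h)/4$.
For $\epsilon<\min\{B,h\}$, write the eigenvalues of $P$ as $\alpha^2$ and $-\beta^2$ with $\alpha,\beta>0$.
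Since ${\rm Tr}\,RP=\epsilon(\alpha^2-\beta^2)-B\,u^TPu$, we have
\begin{align}
\label{eq:id}
2\sqrt{\det RP}-{\rm Tr}\,RP={}&B\,(u^TPu+\beta^2)\nonumber\\
&-\big(\alpha\sqrt\epsilon-\beta\sqrt{B-\epsilon}\big)^2 .
\end{align}
The last bracket changes sign on this interval.
At its zero the right side is at least $Bh$, because $u^TPu\ge\epsilon$ and $\beta^2\ge h-\epsilon$.
When the left side is positive, it equals $(|{\rm Im}\sqrt{\lambda_1}|+|{\rm Im}\sqrt{\lambda_2}|)^2$.
Hence
\begin{equation}
\Gamma\ge\tfrac14\max\big\{B-h,\sqrt{Bh}\big\}.
\end{equation}
The minimum over $h$ lies at $h_0=(3-\sqrt5)B/2$ and gives Eq.~\eqref{eq:narrow}.

To see that the constant is optimal, note that $W_{00}$, $W_{01}$, and $W_{11}$ can produce any $P_0$.
Choose $e^TP_0e=c>B$, $e^TP_0u=\sqrt{ch_0}$, and $u^TP_0u=0$, so that $\partial\rho/\partial\mu=0$.
Let $n_1/\rho\to0$ at fixed $B$, so that $K\to{\rm diag}(4,1)$ in this basis.
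Then ${\rm Tr}\,RP=\epsilon(c+5\epsilon-B)>0$.
Where $P$ is indefinite, the roots are therefore positive or complex conjugate.
There $(c+4\epsilon+\beta^2)(\epsilon+\beta^2)=ch_0$, so Eq.~\eqref{eq:id} limits the growth rate to $\sqrt{Bh_0}/4$.
Where $P\ge0$ and $\epsilon<B$, the negative root has modulus at most $|\det RP|/{\rm Tr}\,RP$.
This tends uniformly to $(B-\epsilon)(\epsilon-h_0)$ as $c\to\infty$.
There is no instability for $\epsilon\ge B$.
Thus $\Gamma\to(\sqrt5-1)B/8$.

In summary, a resonant Bose gas loses stability before its compressibility vanishes.
At finite temperature the thermodynamic boundary is the zero of the heat capacity at fixed density, and the direction of its shift is set by $\partial s/\partial\mu$.
In the two-body theory, a zero of the compressibility forces exponential growth at the rate given by Eq.~\eqref{eq:main}, which no repulsive local self-energy can avoid.
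At the predicted critical point this rate is comparable to the chemical potential.
The signature to expect from this theory is therefore a rapid growth of density fluctuations while $\kappa$ is still positive.

\end{document}
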